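# TIME-UNIFORM BOUNDS FOR THE PSEUDO-MARGINAL APPROACH

Claude

*Autonomous unpublished manuscript*

We bound the distance between the law of a pseudo-marginal Metropolis–Hastings chain and that of the marginal chain, uniformly in the number of iterations. The bound involves the Hellinger size of the noise, the entropy $H$ of the initial distribution and the holding probability. It requires no mixing assumption and no moment of the weights beyond the first. For importance sampling with finite variance it shows that a number of samples of order $H$ suffices, however slow the marginal chain, and this order is optimal. We also characterize the geometric ergodicity of the algorithm, and so prove a conjecture of Andrieu and Vihola.

**1. Introduction.** Suppose that a target density $\pi(\theta)$ cannot be evaluated, but that one can simulate a nonnegative unbiased estimate $W_\theta\pi(\theta)$ of it. The pseudo-marginal algorithm of Beaumont [5] and Andrieu and Roberts [2] puts such estimates into a Metropolis–Hastings (MH) ratio and stores the current one until the next acceptance. Its kernel $\tilde P$ has an invariant law $\tilde\pi$ with marginal $\pi$. We ask how accurate the estimates must be for $\tilde P$ to converge as fast as the *marginal* kernel $P$, which uses the exact density.

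The main result of [2], Theorem 6 there, gives a qualitative answer. If $P$ is close to equilibrium after $k$ steps, then so is $\tilde P$, provided the number $N$ of importance samples is large enough. The proof adds up $k$ one-step errors. With finite variance each is of order $N^{-1/2}$, so this argument requires $N$ of order $k^2$.

Later work has mostly transferred functional inequalities or drift conditions from $P$ to $\tilde P$. Andrieu and Vihola [3] did so for the right spectral gap when the weights are bounded, and obtained polynomial rates for several classes of samplers. Andrieu, Lee, Power and Wang [1] treated unbounded weights by weak Poincaré inequalities. Asymptotic variances are studied in [3, 6, 8, 15]. These results bound the performance of $\tilde P$ through a regularity property of $P$, rather than through the distance to equilibrium that $P$ actually attains. General perturbation bounds require a one-step error small compared with the inverse of the mixing time. Lin, Liu and Smith [10] and Lin, Smith and Zhao [11] relax this to roughly the inverse square root for local updates on graphical models.

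We remove the mixing time from the requirement altogether. Suppose that $\mathbb E(\sqrt{W_\theta}-1)^2\le\bar\eta^2$ for all $\theta$, and that $P$ holds with probability at least $\beta$. Let $\mu$ have relative entropy $H$ with respect to $\pi$, and let $\tilde\mu$ be its natural lift. Our main result, Theorem 6, implies that for a universal constant $C$,

$$\|\tilde\mu\tilde P^k-\tilde\pi\|\le\|\mu P^k-\pi\|+C\beta^{-1}\bar\eta\sqrt{1+H}\qquad\text{for all }k\ge0.\tag{1.1}$$

The theorem in fact compares the two laws directly, and allows both assumptions to fail on part of the space. Corollary 7 covers deterministic starting points, and covers algorithms with no holding at all if they are stopped at a binomial time. For importance sampling, $N$ of order $1+H$ thus replaces $N$ of order $k^2$. On a finite space $H\le\log(1/\min\pi)$, while $k$ can be arbitrarily large.

Section 5 gives a necessary and sufficient condition for geometric ergodicity (Theorem 8). It follows that bounded weights always preserve geometric ergodicity, as conjectured in [3], where this is proved for lazy or positive kernels. Section 6 shows that the order $\bar\eta\sqrt{1+H}$ is optimal, and that two natural strengthenings of (1.1) are false.

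The telescoping sum and the lifted marginal chain come from [2]. Charging errors to the dissipation of entropy is in the spirit of Yau's relative entropy method [19], and Lemma 2 is an entropy analogue of Stein's analyticity theorem for symmetric semigroups [16]. Our first example uses the sensitivity of harmonic measure on a tree, an idea of Benjamini developed by Ding and Peres [7] and Hermon and Peres [9].

**2. Set up and notation.** Throughout, $C$ denotes a universal constant that may change from line to line, and $\|\mu-\nu\|:=\sup_{0\le f\le1}|\mu(f)-\nu(f)|$.

2.1. *The two algorithms.* Let $\pi$ be a probability distribution on $\Theta$ and $Q$ a proposal kernel. We allow $Q(\theta,\Theta)<1$, the missing mass being the probability that no proposal is made. Let $r(\theta,\vartheta)$ be the MH ratio in the version of [17]. It is finite, positive and satisfies $r(\vartheta,\theta)=1/r(\theta,\vartheta)$ on a symmetric set, and we take it to be zero elsewhere. Put

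$$K(\theta,d\vartheta):=\{1\wedge r(\theta,\vartheta)\}Q(\theta,d\vartheta),\qquad \alpha(\theta):=K(\theta,\Theta),\qquad\rho:=1-\alpha .$$

The marginal kernel is $P(\theta,\cdot):=K(\theta,\cdot)+\rho(\theta)\delta_\theta$, and the measure $\Gamma(d\theta,d\vartheta):=\pi(d\theta)K(\theta,d\vartheta)$ is symmetric. Our standing assumption is unbiasedness.

(A1) The weight $W_\theta$ is nonnegative with mean one, and its law $G_\theta$ is measurable in $\theta$.

In the notation of [2], $W_\theta=\gamma^N(\theta)$. The auxiliary variables influence the chain only through the weight, so we work on $\mathsf X:=\Theta\times(0,\infty)$, with generic points $x=(\theta,w)$ and $y=(\vartheta,u)$. The pseudo-marginal kernel is $\tilde P(x,\cdot):=\tilde K(x,\cdot)+\tilde\rho(x)\delta_x$, where

$$\tilde K(x,dy):=\Big\{1\wedge\frac{r(\theta,\vartheta)u}{w}\Big\}Q(\theta,d\vartheta)G_\vartheta(du),\qquad\tilde\alpha(x):=\tilde K(x,\mathsf X),\qquad\tilde\rho:=1-\tilde\alpha .$$

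The *lift* of a distribution $\mu$ on $\Theta$ is $\tilde\mu(d\theta,dw):=\mu(d\theta)\,wG_\theta(dw)$. Lifting preserves total variation distance. We write $\mu_j:=\mu P^j$, and $\tilde\mu_j$ for its lift.

Where $r>0$, define $m=m_{\theta\vartheta}(w,u):=(w\wedge ru)/(1\wedge r)$. This function is nondecreasing in $w$ and in $u$, is unchanged by exchanging $x$ and $y$, and satisfies

$$w\wedge u\le m\le w\vee u.\tag{2.1}$$

With the symmetric measure $\Lambda(dx,dy):=\Gamma(d\theta,d\vartheta)G_\theta(dw)G_\vartheta(du)$ we have

$$\tilde K(x,dy)=w^{-1}m\,K(\theta,d\vartheta)G_\vartheta(du),\qquad\tilde\pi(dx)\tilde K(x,dy)=m\,\Lambda(dx,dy).\tag{2.2}$$

In particular $\tilde P$ is $\tilde\pi$-reversible. Zero weights contribute nothing to any $\Lambda$-integral below.

We regard functions of $\theta$ as functions on $\mathsf X$, and write $\langle f,g\rangle:=\tilde\pi(fg)$ and $\nabla g:=g(y)-g(x)$. For fixed $\theta,\vartheta$, the symbol $\mathbb E$ denotes integration over independent $w\sim G_\theta$ and $u\sim G_\vartheta$.

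2.2. *Noise and entropy.* We measure the noise by the Hellinger distance between $G_\theta(dw)$ and $wG_\theta(dw)$,

$$\eta(\theta):=\{\mathbb E(\sqrt{W_\theta}-1)^2\}^{1/2}\le\sqrt2 .$$

For $1\le p\le2$,

$$\mathbb E|W_\theta-1|\le2\eta(\theta),\qquad\mathbb E(W_\theta-2)_+\le2\eta(\theta)^2,\qquad\eta(\theta)^2\le\mathbb E|W_\theta-1|^p.\tag{2.3}$$

The first bound is Cauchy–Schwarz, and the other two hold pointwise in $w$. By (A1), $\eta(\theta)\to0$ exactly when $W_\theta\to1$ in probability, which is the hypothesis of [2].

For a probability $\nu$ and $\psi\ge0$, let $\mathrm{Ent}_\nu(\psi):=\nu(\psi\log\psi)-\nu(\psi)\log\nu(\psi)$. We use the standard inequalities

$$\mathrm{var}_\nu(\sqrt\psi)\le\mathrm{Ent}_\nu(\psi),\qquad\nu(\psi g)\le\mathrm{Ent}_\nu(\psi)+\nu(\psi)\log\nu(e^g).\tag{2.4}$$

If $\Pi$ leaves $\nu$ invariant and $\mathrm{Ent}_\nu(\psi)<\infty$, then

$$\int\nu(dx)\,\mathrm{Ent}_{\Pi(x,\cdot)}(\psi)=\mathrm{Ent}_\nu(\psi)-\mathrm{Ent}_\nu(\Pi\psi).\tag{2.5}$$

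Finally, writing a variance as half the mean squared difference of two independent copies gives

$$\mathrm{var}_{\tilde P(x,\cdot)}(g)\ge\tilde\rho(x)\int\tilde K(x,dy)(\nabla g)^2,\tag{2.6}$$

and likewise for $P$.

**3. A finite horizon comparison.** Part 1 of the next result is the argument of [2] in quantitative form, and is the benchmark for what follows. Part 2 reduces a deterministic start to the law of the first accepted move.

PROPOSITION 1. *Assume* (A1).

1. *For any $\mu$ and $k$,*
$$\|\tilde\mu\tilde P^k-\tilde\mu_k\|\le4\sum_{j<k}\int\mu_j(d\theta)K(\theta,d\vartheta)\{\eta(\theta)+\eta(\vartheta)\}.$$
2. *Let $x_0=(\theta_0,w_0)$ with $\alpha(\theta_0)>0$, and let $\mu:=K(\theta_0,\cdot)/\alpha(\theta_0)$. Then for $k\ge1$,*
$$\|\tilde P^k(x_0,\cdot)-\tilde\pi\|\le\|P^k(\theta_0,\cdot)-\pi\|+\rho(\theta_0)^k+|w_0^{-1}-1|+2\mu(\eta)+\max_{j<k}\|\tilde\mu\tilde P^j-\tilde\mu_j\|.$$

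PROOF. Let $\bar P(x,dy):=K(\theta,d\vartheta)\,uG_\vartheta(du)+\rho(\theta)\delta_x(dy)$, so that $\tilde\mu_j\bar P=\tilde\mu_{j+1}$. One step of $\tilde P$ and one step of $\bar P$ from $x$ can be coupled so that both hold, or both move to the same point, except with probability

$$e(x):=\int K(\theta,d\vartheta)G_\vartheta(du)\,|m/w-u|.$$

By (2.1) and (2.3), $\mathbb E|m-wu|\le4\{\eta(\theta)+\eta(\vartheta)\}$. Since $\|\tilde\mu_j\tilde P-\tilde\mu_{j+1}\|\le\tilde\mu_j(e)$, part 1 follows by telescoping.

For part 2, (2.1) gives $|m/w_0-u|\le|u-1|+u|w_0^{-1}-1|$. Hence $e(x_0)\le\alpha(\theta_0)e_0$ with $e_0:=|w_0^{-1}-1|+2\mu(\eta)$. Apply the coupling until the first move. It fails with probability at most $\sum_j\rho(\theta_0)^j\alpha(\theta_0)e_0=e_0$. So $\tilde P^k(x_0,\cdot)$ is within $e_0$ of

$$\rho(\theta_0)^k\delta_{x_0}+\sum_{j<k}\rho(\theta_0)^{k-1-j}\alpha(\theta_0)\,\tilde\mu\tilde P^j.$$

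Replacing $\tilde\mu\tilde P^j$ by $\tilde\mu_j$, and $\delta_{x_0}$ by the lift of $\delta_{\theta_0}$, turns this into the lift of $P^k(\theta_0,\cdot)$. □

**4. Performance over an unlimited horizon.** The main result of this section, Theorem 6, uses the following two conditions.

(A2) $\mu$ has a density $h$ with respect to $\pi$, and $H:=\mathrm{Ent}_\pi(h)<\infty$.

(A3) The measurable set $A\subset\Theta$ and the numbers $\beta\in(0,1]$ and $\bar\eta\ge0$ are such that $\rho(\theta)\ge\beta$ and $\eta(\theta)\le\bar\eta$ for all $\theta\in A$.

The second does not restrict the algorithm, since $A$ may be any set on which these bounds hold. The price of leaving $A$ is

$$\Xi_k:=\sum_{j<k}\int_{(A\times A)^c}\mu_j(d\theta)K(\theta,d\vartheta)\{\eta(\theta)+\eta(\vartheta)\},$$

an expectation under the marginal chain which vanishes when $A=\Theta$. We set

$$\varepsilon:=\beta^{-1}\bar\eta\sqrt{1+H},\qquad h_j:=P^jh=d\mu_j/d\pi .$$

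We begin with a regularity estimate in time, valid for every reversible kernel.

LEMMA 2. *Let $\Pi$ be reversible with respect to a probability $\nu$. Let $\psi\ge0$ have finite entropy and let $0\le f\le1$. Then for $n\ge0$,*

$$(n+1)\,\big|\nu\big(\psi\,(I-\Pi^2)\Pi^nf\big)\big|\le\mathrm{Ent}_\nu(\psi)+\nu(\psi).$$

PROOF. Put $\psi_i:=\Pi^i\psi$ and $F_i:=\Pi^{n-i}f$. By reversibility, for each $i=0,\dots,n$,

$$\nu\big(\psi\,(I-\Pi^2)\Pi^nf\big)=\int\nu(dx)\,\mathrm{cov}_{\Pi(x,\cdot)}(\psi_i,F_i).$$

Apply (2.4) under $\Pi(x,\cdot)$ with $g=\pm\{F_i-\Pi F_i(x)\}$, and use $e^t\le1+t+t^2$ for $|t|\le1$. The covariance is then at most $\mathrm{Ent}_{\Pi(x,\cdot)}(\psi_i)+\psi_{i+1}(x)\,\mathrm{var}_{\Pi(x,\cdot)}(F_i)$ in absolute value. By (2.5) and reversibility, the integral of this bound is

$$\mathrm{Ent}_\nu(\psi_i)-\mathrm{Ent}_\nu(\psi_{i+1})+\nu(\psi_{i+2}F_i^2)-\nu(\psi_{i+1}F_{i-1}^2).$$

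Both differences telescope when summed over $i$. □

Next we truncate the weights, preserving their mean. Until the end of Proposition 5 we assume (A1)–(A3) and $\varepsilon\le1/8$. Let $w_*:=1-\beta/2$. Since $1-\sqrt{w_*}\ge\beta/4$, Markov's inequality gives, for $\theta\in A$,

$$\ell(\theta):=G_\theta([0,w_*))\le16\bar\eta^2/\beta^2\le1/4.\tag{4.1}$$

For $\theta\in A$ define

$$\phi_\theta(w):=(w\wedge2)+\zeta_\theta\,\mathbb I\{w\ge w_*\},\qquad\zeta_\theta:=\frac{\mathbb E(W_\theta-2)_+}{1-\ell(\theta)}\le3\bar\eta^2 .$$

For $\theta\notin A$ let $\phi_\theta(w):=w$. In both cases $\mathbb E\phi_\theta(W_\theta)=1$. Put

$$\Phi:=\phi_\theta(w)\phi_\vartheta(u),\qquad\xi(x):=1-\phi_\theta(w)/w,\qquad b:=|\sqrt w-1|+|\sqrt u-1|+\bar\eta .$$

LEMMA 3. *The following hold.*

1. *$|\xi|\le1$, and $\xi(x)=0$ unless $\theta\in A$ and $w\ge w_*$. Moreover $\int|\xi(\theta,w)|\,wG_\theta(dw)\le4\bar\eta^2$ for all $\theta$.*
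2. *$\mathbb E|m-\Phi|\le8\{\eta(\theta)+\eta(\vartheta)\}$.*
3. *If $\theta,\vartheta\in A$, then $|m-\Phi|\le C\sqrt m\,b$ and $\mathbb E b^2\le9\bar\eta^2$.*

PROOF. On $A$ we have $w\xi=(w-2)_+-\zeta_\theta\mathbb I\{w\ge w_*\}$. The two terms have the same mean, and $\zeta_\theta\le w_*$. Part 1 now follows from (2.3).

The same formula gives $\mathbb E|\phi_\theta(w)-1|\le3\mathbb E|w-1|\le6\eta(\theta)$. Also $|m-1|\le|w-1|+|u-1|$ by (2.1). This proves part 2.

On $A$ we have $\phi_\theta(w)\le3(w\wedge1)$. Hence $\Phi\le9m$ on $A\times A$, and $|m-\Phi|\le4\sqrt m\,|\sqrt m-\sqrt\Phi|$. Now $|\sqrt m-1|\le b$ by (2.1). Further, $|\sqrt\Phi-1|\le Cb$, because $\phi_\theta\le3$ and $|\sqrt{\phi_\theta(w)}-1|\le|\sqrt w-1|+2\bar\eta$. The bound on $\mathbb Eb^2$ is Minkowski's inequality. □

Fix $k\ge1$ and a function $f:\mathsf X\to[0,1]$. Define

$$f_j:=\tilde P^{k-j}f,\qquad v_j(x):=\mathrm{var}_{\tilde P(x,\cdot)}(f_{j+1}),\qquad V:=\sum_{j<k}\langle h_j,v_j\rangle\le k .$$

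The gradients of $\sqrt{h_j}$ and of $f_j$ are square summable in time, the first because entropy is dissipated and the second in terms of $V$. To state this, let

$$S_j:=|\nabla\sqrt{h_j}|,\qquad\hat h_j:=\begin{cases}h_j(\theta),&w\ge w_*,\\ h_j(\theta)\wedge h_j(\vartheta),&w<w_*.\end{cases}$$

LEMMA 4. *We have*

$$\sum_{j\ge0}\int_{A\times\Theta}S_j^2\,d\Gamma\le H/\beta,\tag{4.2}$$

$$\int\tilde K(x,dy)(\nabla f_{j+1})^2\le2v_j(x)/\beta\qquad\text{if }\theta\in A,\ w\ge w_*,\tag{4.3}$$

$$\sum_{j<k}\int_{\theta,\vartheta\in A}\hat h_j\,m\,(\nabla f_{j+1})^2\,d\Lambda\le CV/\beta.\tag{4.4}$$

PROOF. By (2.4) and the analogue of (2.6) for $P$, we have $\beta\int K(\theta,d\vartheta)S_j^2\le\mathrm{Ent}_{P(\theta,\cdot)}(h_j)$ for $\theta\in A$. Integrating and using (2.5) gives (4.2).

If $\theta\in A$ and $w\ge w_*$, Jensen's inequality gives

$$\tilde\alpha(x)\le\int Q(\theta,d\vartheta)\,(1\wedge r/w)\le\frac{\alpha(\theta)}{w_*}\le\frac{1-\beta}{1-\beta/2}\le1-\beta/2 .$$

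So (4.3) follows from (2.6).

By (2.2) and (4.3), the part of (4.4) where $w\ge w_*$ is at most $2V/\beta$. By symmetry, so is the part where $w<w_*\le u$.

There remains the case $w,u<w_*$. Take $w',u'\ge w_*$ and follow the path

$$(\theta,w),\quad(\vartheta,u'),\quad(\theta,w'),\quad(\vartheta,u).$$

By monotonicity, the value of $m$ on each of its three edges is at least $m_{\theta\vartheta}(w,u)$. Therefore $m(\nabla f_{j+1})^2$ is at most three times the sum of the same quantity over these edges. Each edge has an endpoint with weight at least $w_*$. Average $w'$ and $u'$ over $G_\theta$ and $G_\vartheta$ conditioned on $[w_*,\infty)$, which has probability at least $3/4$ by (4.1). Since $\hat h_j=h_j(\theta)\wedge h_j(\vartheta)$ in this case, the remaining part is at most $C$ times the two parts already bounded. □

We can now bound the accumulated one-step errors. For $p\in\{1,2\}$ let

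$$R_p:=\sum_{j<k}\langle\tilde Ph_j-h_{j+1},f_{j+1}^p\rangle .$$

PROPOSITION 5. *For $p\in\{1,2\}$, $|R_p|\le C\{\varepsilon(1+\sqrt V)+\Xi_k\}$.*

PROOF. Write $g_j:=f_j^p$. These functions take values in $[0,1]$, and any difference of their values is at most twice the corresponding difference for the $f_j$. For bounded $g$, the symmetry of $\Lambda$ and $\mathbb E\phi_\vartheta(u)=1$ give

$$\langle\tilde Ph_j-h_j,g\rangle=-\tfrac12\int m\,\nabla h_j\nabla g\,d\Lambda,\qquad\langle(1-\xi)(h_{j+1}-h_j),g\rangle=-\tfrac12\int\Phi\,\nabla h_j\nabla g\,d\Lambda .$$

Subtracting, and splitting $g_{j+1}$ into a half sum and a half difference, we obtain $R_p=-\frac12(T_1+T_2+T_3)$ with

$$T_1:=\sum_{j<k}\int(m-\Phi)\,\nabla h_j\nabla g_{j+1}\,d\Lambda,$$

$$T_2:=\sum_{j<k}\langle\xi(h_{j+1}-h_j),g_{j+1}-g_j\rangle,\qquad T_3:=\sum_{j<k}\langle\xi(h_{j+1}-h_j),g_j+g_{j+1}\rangle .$$

*The term $T_1$.* Outside $A\times A$, use $|\nabla h_j|\le h_j(\theta)+h_j(\vartheta)$ and part 2 of Lemma 3. This region contributes at most $16\Xi_k$.

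On $A\times A$ the integrand is at most $C\sqrt m\,b\,|\nabla h_j||\nabla f_{j+1}|$. By symmetry we may restrict to $h_j(\theta)>h_j(\vartheta)$, at the cost of a factor 2. There $|\nabla h_j|\le2\sqrt{h_j(\theta)}\,S_j$, and also $|\nabla h_j|=2\sqrt{h_j(\vartheta)}\,S_j+S_j^2$. Hence

$$|\nabla h_j|\le2\hat h_j^{1/2}S_j+\mathbb I\{w<w_*\}S_j^2 .$$

By Cauchy–Schwarz, (4.2) and (4.4), the first summand contributes at most

$$C(\bar\eta^2H/\beta)^{1/2}(V/\beta)^{1/2}\le C\varepsilon\sqrt V .$$

For the second, $m\le w+u$ gives $\mathbb E(m\,\mathbb I\{w<w_*\})\le2\ell(\theta)$. By Cauchy–Schwarz and (4.1), $\mathbb E(\sqrt m\,b\,\mathbb I\{w<w_*\})\le C\bar\eta^2/\beta$. By (4.2), the second summand therefore contributes at most $C\bar\eta^2H/\beta^2\le C\varepsilon^2$.

*The term $T_2$.* Let $s_j(\theta)^2:=\int K(\theta,d\vartheta)S_j^2$. From $|\nabla h_j|\le2\sqrt{h_j(\theta)}\,S_j+S_j^2$ we get

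$$|h_{j+1}-h_j|\le2\sqrt{h_j}\,s_j+s_j^2 .$$

Lemma 3 and (4.2) give $\sum_j\langle|\xi|,s_j^2\rangle\le4\bar\eta^2H/\beta$. Wherever $\xi\ne0$, (4.3) gives $(f_j-f_{j+1})^2\le2v_j/\beta$. Since $\xi^2\le|\xi|$, Cauchy–Schwarz yields $|T_2|\le C(\varepsilon\sqrt V+\varepsilon^2)$.

*The term $T_3$.* Split the sum at $n:=\lfloor k/2\rfloor$. In the first half collect the coefficients of the $h_j$, and in the second half those of the $g_j$. Apart from four boundary terms, each at most $8\bar\eta^2$ in absolute value, $T_3$ equals

$$\sum_{0<j<n}\langle\xi h_j,g_{j-1}-g_{j+1}\rangle+\sum_{n<j<k}\langle\xi(h_{j+1}-h_{j-1}),g_j\rangle.\tag{4.5}$$

Lemma 2, applied to $P$ and $h$, gives $\pi(|h_{j+1}-h_{j-1}|)\le2(1+H)/j$. So the second sum in (4.5) is at most $8\bar\eta^2(1+H)$ in absolute value.

For the first sum, note that $f_{j+1}-f_{j-1}=(I-\tilde P^2)\tilde P^{k-j-1}f$. Let $B$ be the set where this function is positive, or the complement of that set. Put $\psi:=|\xi|h_j\mathbb I_B$ and $t:=\tilde\pi(\psi)\le4\bar\eta^2$. As $\psi\le h_j$ and $\pi(h_j\log_+h_j)\le H+1$,

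$$\mathrm{Ent}_{\tilde\pi}(\psi)\le\tilde\pi(|\xi|h_j\log_+h_j)+t\log(1/t)\le4\bar\eta^2(1+H)+\sqrt t\le C\varepsilon .$$

Lemma 2, applied to $\tilde P$ with both choices of $B$, now gives

$$\langle|\xi|h_j,|f_{j+1}-f_{j-1}|\rangle\le C\varepsilon/(k-j).$$

Summing over $j<k/2$, we conclude that $|T_3|\le C\varepsilon$. Since $\varepsilon\le1/8$, the three bounds give the claim. □

The case $p=2$ of this proposition controls $V$, which closes the argument.

THEOREM 6. *There is a universal constant $C$ such that, under* (A1)–(A3), *for every $k\ge0$,*

$$\|\tilde\mu\tilde P^k-\tilde\mu_k\|\le C\Big\{\frac{\bar\eta\sqrt{1+H}}{\beta}+\Xi_k\Big\}.$$

*In particular, if* (A3) *holds with $A=\Theta$, the bound is uniform in $k$ and* (1.1) *holds.*

COROLLARY 7. *Assume* (A1) *and $\eta\le\bar\eta$ on $\Theta$.*

1. *Suppose $\rho\ge\beta$ on $\Theta$ and $\alpha(\theta_0)>0$. Let $H$ be the relative entropy of $K(\theta_0,\cdot)/\alpha(\theta_0)$ with respect to $\pi$. Then for all $w_0>0$ and $k\ge1$,*
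$$\|\tilde P^k(\theta_0,w_0;\cdot)-\tilde\pi\|\le\|P^k(\theta_0,\cdot)-\pi\|+\rho(\theta_0)^k+|w_0^{-1}-1|+C\beta^{-1}\bar\eta\sqrt{1+H}.$$
2. *Make no assumption on $\rho$, and let $\mu$ satisfy* (A2). *Let $X_j$ be the pseudo-marginal chain started from $\tilde\mu$, and let $B_n$ be an independent* Binomial$(n,1/2)$ *variable. Then for all $n$ and $k$,*
$$\|\mathrm{Law}(X_{B_n})-\tilde\pi\|\le\|\mu P^k-\pi\|+\mathbb P(B_n<k)+C\bar\eta\sqrt{1+H}.$$

PROOF OF THEOREM 6. We may assume $k\ge1$, $\varepsilon\le1/8$ and $\Xi_k\le1$, since otherwise the bound is trivial. Reversibility gives $\langle h_j,f_j\rangle=\langle\tilde Ph_j,f_{j+1}\rangle$, so

$$R_1=\langle h_0,f_0\rangle-\langle h_k,f_k\rangle=\tilde\mu\tilde P^k(f)-\tilde\mu_k(f).$$

Similarly, since $v_j=\tilde Pf_{j+1}^2-f_j^2$,

$$V=R_2+\langle h_k,f_k^2\rangle-\langle h_0,f_0^2\rangle\le R_2+1 .$$

Proposition 5 with $p=2$ gives $V\le C(1+\sqrt V)$, and hence $V\le C$. With $p=1$ it then gives $|R_1|\le C(\varepsilon+\Xi_k)$. Take the supremum over $f$. □

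PROOF OF COROLLARY 7. Part 1 follows from Theorem 6 and part 2 of Proposition 1. For part 2, replace $Q$ by $Q/2$. The two kernels become $(I+P)/2$ and $(I+\tilde P)/2$, and (A3) holds with $A=\Theta$ and $\beta=1/2$. Apply (1.1) at time $n$, and use that $\|\mu P^j-\pi\|$ is nonincreasing in $j$. □

REMARK 1. Let $W_\theta$ be an average of $N$ i.i.d. weights with variance at most $\sigma^2$. Then $\bar\eta^2\le\sigma^2/N$ by (2.3). A loss of at most $\epsilon$ at all times is therefore guaranteed by

$$N\ge C\sigma^2(1+H)/(\beta\epsilon)^2 .$$

If only the centered absolute moments of order $p\in(1,2)$ are bounded, by $M_p$ say, the inequality of von Bahr and Esseen [18] gives $\bar\eta^2\le2M_pN^{1-p}$. Drawing the initial weight from $G_\theta$ instead of $wG_\theta(dw)$ adds at most $\mu(\eta)$ to the error.

**5. Geometric ergodicity.** By [2, Theorem 8], $\tilde P$ is not geometrically ergodic if the weights are unbounded on a set of positive measure. Here we give an exact criterion. For a $\nu$-reversible kernel $\Pi$ put

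$$\mathcal E^\pm_\Pi(f):=\tfrac12\int\nu(dx)\Pi(x,dy)\{f(x)\pm f(y)\}^2 .$$

The absolute spectral gap $\mathrm{Gap}(\Pi)\le1$ is the infimum of $\mathcal E_\Pi^\pm(f)$ over both signs and all $f$ with $\nu(f)=0$ and $\nu(f^2)=1$. For irreducible aperiodic reversible chains, $\mathrm{Gap}(\Pi)>0$ is equivalent to geometric ergodicity from almost every point [13, 14].

We assume that some set has $\pi$-probability strictly between 0 and 1. Let $a$ be the $\tilde\pi$-essential infimum of $\tilde\alpha$. Let $P^\circ$ be the kernel on $\Theta$ that proposes from $Q$ and accepts with probability $\mathbb E\{w\wedge r(\theta,\vartheta)u\}$. It is $\pi$-reversible, and by (2.2), $\mathcal E^\pm_{P^\circ}=\mathcal E^\pm_{\tilde P}$ on functions of $\theta$.

THEOREM 8. *Assume* (A1). *Then:*

1. *$a\,\mathrm{Gap}(P^\circ)/11\le\mathrm{Gap}(\tilde P)\le\mathrm{Gap}(P^\circ)$. Moreover, $\mathrm{Gap}(\tilde P)>0$ if and only if $a>0$ and $\mathrm{Gap}(P^\circ)>0$.*
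2. *If $W_\theta\le\bar w$ almost surely for $\pi$-almost every $\theta$, then*
$$\mathrm{Gap}(\tilde P)\ge\frac{\mathrm{Gap}(P)\operatorname{ess\,inf}\alpha}{11\,\bar w^2},$$
*and the right-hand side is positive whenever $\mathrm{Gap}(P)>0$.*

PROOF. The upper bound follows by restricting to functions of $\theta$.

The necessity of $a>0$ is classical. If $B:=\{\tilde\alpha\le t\}$ has positive measure, testing with $\mathbb I_B$ gives $\mathrm{Gap}(\tilde P)\{1-\tilde\pi(B)\}\le t$. Were $a=0$ and $\mathrm{Gap}(\tilde P)>0$, letting $t\to0$ would give $\tilde\alpha=0$ almost everywhere, and hence a zero gap. In the same way, $\mathrm{Gap}(P)>0$ implies $\operatorname{ess\,inf}\alpha>0$.

For the lower bound, suppose $a>0$. Let $\nu_\theta$ be the limit of $\tilde K(\theta,w;\cdot)$ as $w$ increases to the essential supremum of $W_\theta$. The acceptance probability is continuous and nonincreasing in $w$. Hence $\tilde K(\theta,w;\cdot)\ge\nu_\theta$ and $\nu_\theta(\mathsf X)\ge a$, for $\tilde\pi$-almost every $(\theta,w)$.

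Take $f\in L^2(\tilde\pi)$ of mean zero and put $f^\circ(\theta):=\int f(\theta,w)\,wG_\theta(dw)$. A mean minimizes the mean squared deviation, so for either sign,

$$\mathcal E^\pm_{\tilde P}(f)\ge\tfrac12\int\pi(d\theta)\nu_\theta(dy)\int wG_\theta(dw)\{f(\theta,w)\pm f(y)\}^2\ge\tfrac a2\|f-f^\circ\|_2^2 .$$

Now $(\mathcal E^\pm_{\tilde P})^{1/2}$ is a seminorm bounded by $\sqrt2\,\|\cdot\|_2$. Therefore

$$\mathrm{Gap}(P^\circ)^{1/2}\|f^\circ\|_2\le\mathcal E^\pm_{\tilde P}(f)^{1/2}+\sqrt2\,\|f-f^\circ\|_2\le3\{\mathcal E^\pm_{\tilde P}(f)/a\}^{1/2}.$$

Since $\|f\|_2^2=\|f^\circ\|_2^2+\|f-f^\circ\|_2^2$, we obtain $a\,\mathrm{Gap}(P^\circ)\|f\|_2^2\le11\,\mathcal E^\pm_{\tilde P}(f)$. This proves part 1.

For bounded weights, $m\ge w\wedge u\ge wu/\bar w$. Thus $\tilde\alpha\ge\alpha/\bar w$ and $\mathbb Em\ge1/\bar w$, while $\mathbb Em\le1$ by Jensen's inequality. The accepted part of $P^\circ$ is $(\mathbb Em)K$, so its holding probability is at least $\rho$. Hence $P^\circ\ge P/\bar w$ as measures, including on the diagonal. It follows that $\mathrm{Gap}(P^\circ)\ge\mathrm{Gap}(P)/\bar w$, and part 2 follows from part 1. □

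**6. Examples: the limits of the bound.** We test three features of Theorem 6 in turn: the factor $\sqrt{1+H}$, the holding probability and the Hellinger distance.

6.1. *The order is optimal.* One might hope that a fixed $N$ would suffice if the pseudo-marginal chain were allowed to run a constant factor longer. The next result rules this out.

PROPOSITION 9. *There are universal constants $c,C_1,n_0>0$ with the following property. Let $n\ge n_0$. Let $W$ have mean one and finitely many values, all in $[1/2,3/2]$, and put $\delta:=\mathbb E|W-1|$. There is an algorithm with $\rho\ge1/2$, whose weights are all either equal to 1 or distributed as $W$, and a point mass $\mu$ with $n\le H\le3n$, such that for $C_1n\le k\le2^n$,*

$$\|\mu P^k-\pi\|\le2^{2-n},\qquad\|\tilde\mu\tilde P^k-\tilde\pi\|\ge c(1\wedge\delta\sqrt n)-2^{2-n}.\tag{6.1}$$

*If $W=1\pm\delta$ with equal probabilities, then $\sup_\theta\eta(\theta)\le\delta$ and*

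$$\sup_k\|\tilde\mu\tilde P^k-\tilde\mu_k\|\ge\tfrac c2(1\wedge\delta\sqrt n).\tag{6.2}$$

PROOF. Take the tree of binary words of length at most $n$, and subdivide each edge by a new state, called a gate. Give mass $M(\theta):=4^n$ to the leaves and $M(\theta):=1$ to all other states, and let $\pi\propto M$. From $\theta$, propose each neighbor with probability $1/\{6M(\theta)\}$. Then $r=1$ and $\rho\ge1/2$. The weight is distributed as $W$ at the gates of edges that append the digit 1, and equals 1 elsewhere. Let $\mu$ be the point mass at the root. The total mass lies between $8^n$ and $2\cdot8^n$, so $n\le H\le3n$.

Observed at successive distinct tree vertices, the pseudo-marginal chain is the random walk with conductance 1 on the 0-edges and conductance

$$\kappa:=\mathbb E(W\wedge1)=1-\delta/2\ge3/4$$

on the 1-edges. The marginal chain is the case $\kappa=1$.

Let $T$ be the hitting time of the leaves. Before $T$, each move of this walk increases the depth with probability at least $7/11$. The time taken by a move has an exponential tail with universal constants. By Chernoff's bound we can choose $C_1$ so that, for both chains, $\mathbb P(T>t)\le2^{-t/C_1}$ whenever $t\ge C_1n$. The chance of leaving a leaf within $2^n$ steps is at most $2^{-n}$. Hence $\mathbb P(\theta_k\ne\theta_T)\le2^{1-n}$ for $C_1n\le k\le2^n$. Also, $\pi$ is within $2^{1-n}$ of the uniform law on the leaves. For the marginal chain $\theta_T$ is uniform, which gives the first half of (6.1).

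In general the law of $\theta_T$ is given by the unit current flow from the root to the leaves [12, Chapter 2]. Let $\mathcal R_i$ be the resistance of a subtree rooted at depth $i$, measured to its leaves. Then $\mathcal R_n=0$ and $\mathcal R_{i-1}\le(\kappa^{-1}+\mathcal R_i)/2$, so $\mathcal R_i\le4/3$. Current divides in proportion to conductance. The digits of $\theta_T$ are therefore independent, and the $i$th equals 1 with probability

$$\frac{1+\mathcal R_i}{1+\kappa^{-1}+2\mathcal R_i}\le\frac12-\frac\delta{20}.$$

Let $2l+1$ be the largest odd integer not exceeding $n$. Let $F$ be the set of leaves with a majority of zeros among the first $2l+1$ digits. For i.i.d. digits equal to 0 with probability $q$, the probability of $F$ has derivative $(2l+1)\binom{2l}{l}\{q(1-q)\}^l$ in $q$. This is at least $\sqrt n/C$ when $|q-1/2|\le n^{-1/2}/4$. By monotonicity,

$$\mathbb P(\theta_T\in F)\ge\tfrac12+c(1\wedge\delta\sqrt n),\tag{6.3}$$

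which completes the proof of (6.1).

If $\delta\ge n^{-2}$, then (6.2) follows from (6.1) for large $n$. Otherwise let $k:=\lceil C_1n\rceil$ and $Y:=\mathbb I\{\theta_T\in F\}-\mathbb I\{\theta_k\in F\}$. The transition probabilities of $\tilde P$ and of the kernel $\bar P$ of Section 3 have ratio $1+O(\delta)$. The likelihood ratio $L$ of the two paths up to time $\tau:=T\vee k$ thus satisfies $|L-1|\le C\delta\tau e^{C\delta\tau}$. Under $\bar P$, the tail bound on $T$ gives $\|L-1\|_2\le C\delta n$, while $\|Y\|_2\le C2^{-n/2}$. The expectations of $Y$ under the two chains therefore differ by at most $C\delta n2^{-n/2}$. For large $n$ this is less than $c\delta\sqrt n/2$, so (6.3) implies (6.2). □

Thus for $\beta=1/2$, Theorem 6 is attained up to a constant factor at every noise level and for all large $H$. If $W$ is an average of $N$ independent fair variables $1\pm1/2$, then $\delta\ge1/(2\sqrt{3N})$, by comparing second and fourth moments. With $N\le n$, the marginal chain therefore mixes in $O(H)$ steps, while the pseudo-marginal chain stays a fixed distance from equilibrium for a time exponential in $H$.

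6.2. *Holding cannot be dispensed with at deterministic times.* Let $\Theta=\{-1,0,1\}\times\{+,-\}$ and $M\ge4$. Take $\pi(i,s)$ proportional to $M$ if $i=0$, and to 1 otherwise. With probability $p^2$ no proposal is made. Otherwise the proposal flips $s$. At the same time it moves $i$ from $\pm1$ to 0 with probability $p$, and from 0 to each of $\pm1$ with probability $p/M$. Then $r=1$, and $P$ is irreducible and aperiodic.

Let the weights be $1\pm\delta$ with equal probabilities when $i=1$, and 1 elsewhere. Let $\mu$ be uniform on $\{(1,+),(-1,-)\}$, so that $H=\log(M+2)$. Fix $M$ and $\delta\in(0,1/2]$, put $k:=\lfloor\sqrt M/p\rfloor$, and let $p\to0$.

With probability at least $1-e^{-\sqrt M}-2/\sqrt M-o(1)$, the marginal chain is at $(0,(-1)^ks_0)$ at time $k$. Since $s_0$ is uniform,

$$\|\mu P^k-\pi\|\le4/\sqrt M+o(1).$$

The pseudo-marginal chain started at $(-1,-)$ flips $s$ at each of its first $k$ steps with probability at least $1-1/\sqrt M-o(1)$. Started at $(1,+)$, it behaves over any fixed horizon like the chain with $p=0$, up to $o(1)$. That chain is irreducible and aperiodic on $\{i=1\}$, because the noise causes rejections, and its invariant law is unchanged by flipping $s$. As $\tilde P$ commutes with this flip, $s_k$ is uniform up to $o(1)$. Averaging over the two starting points gives

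$$\|\tilde\mu\tilde P^k-\tilde\pi\|\ge1/4-1/\sqrt M-o(1).$$

For fixed large $M$ the noise $\delta$ is arbitrary. So no function of $\bar\eta$ and $H$ alone that vanishes as $\bar\eta\to0$ can serve as the error term in (1.1).

6.3. *Hellinger noise cannot be replaced by mean absolute error.* Proposition 1 really uses only $\mathbb E|W_\theta-1|$, which suggests putting this smaller quantity in place of $\bar\eta$. That version of (1.1) is false.

Take the path $a_0,b_0,a_1,\dots,b_{n-1},a_n$, with $\pi$ multiplied by $n^3/2$ at each step. Let $Q(a_i,b_i)=1/2$ and $Q(b_i,a_{i+1})=1/(2n)$, and propose each backward step with probability $n^{-4}$. Then $r(a_i,b_i)=1/n$ and $r(b_i,a_{i+1})=1$. For large $n$ we have $\rho\ge1/2$, and $\mu:=\delta_{a_0}$ has $H\le6n\log n$. Let $k:=5n^2$.

With probability tending to one, no backward step is proposed by time $k$. Each of the $2n$ forward steps of the marginal chain takes a geometric time of mean $2n$. Since $\pi(a_n)\to1$, Chebyshev's inequality gives $\|\mu P^k-\pi\|\to0$.

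At each $b_i$ let the weight be $n$ with probability $n^{-2}$, and $n/(n+1)$ otherwise. Let it be 1 at each $a_i$. Then $\mathbb E|W_\theta-1|\le2/n$, so

$$\sup_\theta\mathbb E|W_\theta-1|\,\sqrt{1+H}\to0 .$$

A move from $a_i$ to $b_i$ is accepted with probability $u/n$. The weight on first entering $b_i$ is therefore $n$ with probability $1/n$, independently for each $i$. With probability at least $1-e^{-1}$ this happens for some $i$ before $a_n$ is reached. The chain then leaves that state with probability at most $n^{-2}$ per step. Consequently

$$\liminf_{n\to\infty}\|\tilde\mu\tilde P^k-\tilde\pi\|\ge(1-e^{-1})e^{-5}>0 .$$

**7. Conclusion.** The accuracy that a pseudo-marginal algorithm needs in order to reproduce the convergence of the marginal algorithm is governed by the entropy of the initial distribution, and the mixing time plays no role. For fixed holding probability the worst-case loss has exact order $1\wedge\bar\eta\sqrt H$ when $H$ is large. Without holding, the same upper bound is valid at a binomial time and fails at deterministic times. We have not optimized the universal constants, and we do not claim that the factor $\beta^{-1}$ is best possible when $H$ is large.
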